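\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Positive Solutions of the $Q$-system: Uniqueness,\\
and its Failure for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ghat}{{\hat{\mathfrak g}}}
\newcommand{\Rg}{{\cal R}}
\renewcommand{\l}{\ell}
\newcommand{\w}{\omega}
\newcommand{\al}{\alpha}

\begin{document}
\maketitle

\begin{abstract}
Kleber proved that the $Q$-system of a classical Lie algebra has just one
solution in characters with the expected highest weights.  We decide, for every
untwisted and twisted $Q$-system, whether this is so.  Uniqueness holds in all
types except $G_2^{(1)}$, $D_4^{(3)}$ and $A_{2n}^{(2)}$, and it needs only that
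the solution be nonnegative as a function on the real Cartan subalgebra.  In the
excluded types there are infinitely many solutions in genuine characters.  We
also classify the solutions in positive real numbers.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Schur functions of rectangular shape satisfy a three-term quadratic relation.
Kirillov and Reshetikhin \cite{KR} proposed an analogue for other simple Lie
algebras $\g$, now called the $Q$-system.  It is a recurrence for a family
$Q_m(\l)$, where $\l$ is a node of the Dynkin diagram and $m\geq0$.  It has a
distinguished solution, given by the characters of the Kirillov-Reshetikhin
modules of $U_q(\ghat)$.

A recurrence has as many solutions as it has choices of initial data.  Kleber
\cite{Kl} discovered that in types $A$, $B$, $C$ and $D$ only one choice makes
every $Q_m(\l)$ the character of a representation with highest weight $m\w_\l$.
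In those types, then, positivity alone recovers the Kirillov-Reshetikhin
characters.  The proof goes through the series one at a time and finds, for each
wrong choice, a negative multiplicity.

It is natural to expect the same statement for every simple Lie algebra.  We
show that this expectation is correct for $E_6$, $E_7$, $E_8$ and $F_4$, and
wrong for $G_2$.  Where it is correct, a much weaker kind of positivity is
enough.  We settle the twisted $Q$-systems as well.

\subsection{Background}

Nakajima \cite{Na} and Hernandez \cite{He1} proved that the
Kirillov-Reshetikhin characters satisfy the $Q$-system.  The twisted systems of
\cite{HKOTT} were treated by Hernandez in \cite{He2}.  Together with work of
Hatayama, Kuniba, Okado, Takagi and Yamada \cite{HKOTY} and of Di~Francesco and
Kedem \cite{DK}, the untwisted result gives the multiplicity formula predicted
in \cite{KR}.

Uniqueness theorems valid in all types are known, namely
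\cite[Theorem~8.1]{HKOTY} and the theorem of Kuniba, Nakanishi and Tsuboi
\cite{KNT} on canonical solutions.  They prescribe the behavior of $Q_m(\l)$ as
$m\to\infty$.  As far as we know, Kleber's is the only earlier theorem that does
without such a hypothesis.  Our $G_2$ examples show that in general the
hypothesis cannot be replaced by positivity.

Our uniqueness proof computes no tensor product multiplicities.  We first show
that every solution in positive real numbers comes from evaluating the
Kirillov-Reshetikhin characters at a point of the dominant chamber.  In type $A$
this is closely related to the classical description of totally nonnegative
Toeplitz matrices \cite{ASW}.  Uniqueness of positive solutions is also a
familiar theme for the finite, level-restricted systems; see \cite{HR} and its
references.  A second solution in characters then gives a map of the chamber to
itself which can be iterated, and the growth of the orbits shows that this map
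is the identity.

For $G_2$ the map need not be the identity.  We construct nontrivial unipotent
automorphisms of the representation ring of $G_2$ which take characters to
characters.

\section{Polynomial relations}

\subsection{Definitions}

Let $\g$ be a complex simple Lie algebra with simple roots $\al_\l$, simple
coroots $\al_\l^\vee$, fundamental weights $\w_\l$ and fundamental coweights
$\w_\l^\vee$, for $1\leq\l\leq n$.  Long roots have $(\al,\al)=2$, and we put
$r_\l=2/(\al_\l,\al_\l)$.  We write $\mu\preceq\lambda$ when $\lambda-\mu$ is a
sum of simple roots, possibly empty, and $\mu\prec\lambda$ when also
$\mu\neq\lambda$.

Let $V(\lambda)$ be the irreducible character with highest weight $\lambda$, and
let $\Rg$ be the real span of the $V(\lambda)$.  It is a polynomial ring in the
$\chi_\l=V(\w_\l)$.  A {\em character} is a nonnegative integer combination of
the $V(\lambda)$.  An element $f\in\Rg$ {\em has highest weight} $\lambda$ if
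$f-V(\lambda)$ is a real combination of the $V(\mu)$ with $\mu\prec\lambda$.  An
algebra automorphism $\phi$ of $\Rg$ is {\em unipotent} if $\phi(V(\lambda))$
has highest weight $\lambda$ for every $\lambda$.

We regard elements of $\Rg$ as Weyl-invariant functions on the real span of the
coroots, with $e^\mu(h)=e^{\mu(h)}$.  Let $C$ be the closed dominant chamber of
that space.  A character $f$ with highest weight $\lambda$ has dimension $f(0)$,
and
\begin{equation}\label{size}
e^{\lambda(h)}\leq f(h)\leq f(0)\,e^{\lambda(h)}\qquad(h\in C).
\end{equation}
We often use the fact that the inverse Cartan matrix has positive entries.  In
particular $\w_\l(h)>0$ for every nonzero $h\in C$.

\subsection{Relations}\label{sec_rels}

A {\em solution} is a family $R_m(\l)$ with $R_0(\l)=1$ and
\begin{equation}\label{qsys}
R_m(\l)^2=R_{m+1}(\l)\,R_{m-1}(\l)+\Pi_m(\l)\qquad(m\geq1),
\end{equation}
where $\Pi_m(\l)$ is a product over the neighbors $\l'$ of $\l$.  In the
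{\em untwisted system} the factor belonging to $\l'$ is
$$
R_{dm}(\l')\ \mbox{ if }r_{\l'}=d\,r_\l,\qquad
\prod_{i=0}^{d-1}R_{\lfloor(m+i)/d\rfloor}(\l')\ \mbox{ if }r_\l=d\,r_{\l'},
\qquad d\in\{1,2,3\}.
$$
For $\g=B_n,C_n,F_4,G_2$ there is also a {\em twisted system}, of type
$D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ respectively.  Its
factor is $R_m(\l')^{-\al_\l(\al_{\l'}^\vee)}$.  The one remaining twisted
system, of type $A_{2n}^{(2)}$, is treated in the Appendix.  Until then, ``the
system'' means any one of those just defined.

Put $\kappa_\l=r_\l$ for an untwisted system and $\kappa_\l=1$ for a twisted
one.  Three properties can be read off from the definitions.
\begin{enumerate}
\item[(P1)] The sum of $m'\w_{\l'}$ over the factors $R_{m'}(\l')$ of
$\Pi_m(\l)$ is $m(2\w_\l-\al_\l)$.
\item[(P2)] $\Pi_{\kappa_\l m}(\l)=\prod_{\l'\neq\l}
R_{\kappa_{\l'}m}(\l')^{-A_{\l\l'}}$, where $A$ is the Cartan matrix or its
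transpose.
\item[(P3)] Each factor $R_{m'}(\l')$ of $\Pi_m(\l)$ has
$(m'-1)/\kappa_{\l'}<m/\kappa_\l$.  By induction on $(m-1)/\kappa_\l$, two
solutions in $\Rg$ with the same $R_1(\l)$ therefore coincide, provided one of
them has no zero term.
\end{enumerate}

\section{Main Theorem}

\subsection{Statement of the Main Theorem}

We take the following result from the literature.

\begin{thm}[\cite{Na,He1,HKOTY,DK}]\label{thm_KR}
The characters $Q_m(\l)$ of the Kirillov-Reshetikhin modules of $U_q(\ghat)$
have highest weight $m\w_\l$ and solve the untwisted system.  The multiplicity
of $V(\lambda)$ in $Q_m(\l)$ is
$$
\sum_\nu\prod_{a,i}\binom{p^{(a)}_i+\nu^{(a)}_i}{\nu^{(a)}_i},\qquad
p^{(a)}_i=\delta_{a\l}\min(i,m)-\sum_{b,j}(\al_a,\al_b)\min(r_bi,r_aj)\,
\nu^{(b)}_j .
$$
The sum is over the nonnegative integers $\nu^{(a)}_i$ $(1\leq a\leq n,\ i\geq1)$
such that $\sum_{a,i}i\nu^{(a)}_i\al_a=m\w_\l-\lambda$ and all
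$p^{(a)}_i\geq0$.
\end{thm}

For a twisted system, realize $\g$ as the fixed subalgebra of a diagram
automorphism of $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$.  Let $Q_m(\l)$ be the
restriction to $\g$ of the Kirillov-Reshetikhin character at a node lying over
$\l$.  The formula above is invariant under diagram automorphisms, so the choice
of node is immaterial.  Simple roots and fundamental weights restrict to simple
roots and fundamental weights.  Hence $Q_m(\l)$ has highest weight $m\w_\l$, and
these characters solve the twisted system.  By \cite{He2} they are the twisted
Kirillov-Reshetikhin characters.  In both cases we call $Q$ the {\em standard
solution}.

Call a solution $R$ in $\Rg$ {\em admissible} if each $R_1(\l)$ has highest
weight $\w_\l$ and $R_m(\l)(h)\geq0$ for all $m$, $\l$ and $h\in C$.  The
multiplicities in an admissible solution need not be integers, nor be
nonnegative.  Every solution in which $R_m(\l)$ is a character with highest
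weight $m\w_\l$ is admissible.

\begin{thm}\label{thm_main}
Consider the untwisted or the twisted system for $\g$.
\begin{enumerate}
\item[(a)] If $\g$ is not of type $G_2$, the standard solution is the only
admissible solution.
\item[(b)] If $\g$ is of type $G_2$, there are infinitely many solutions in
which every $R_m(\l)$ is a character with highest weight $m\w_\l$.
\item[(c)] If $\g$ is of type $G_2$, every admissible solution $R\neq Q$ has
$R_m(\l)(0)>Q_m(\l)(0)$ for all $\l$ and all $m\geq1$.
\end{enumerate}
\end{thm}

Kleber's theorem is part (a) for the untwisted classical systems and for
solutions in characters.  Part (c) says that for $G_2$ the standard solution is
still singled out, as the one of least dimension.  Adding
Proposition~\ref{prop_BC} of the Appendix, we obtain the complete list.

\begin{cor}
The $Q$-system of an affine type has a unique solution in characters with the
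highest weights of the standard solution if and only if the type is not
$G_2^{(1)}$, $D_4^{(3)}$ or $A_{2n}^{(2)}$.
\end{cor}

Kleber's argument inspects only $m\leq3$, while ours uses all $m$.  Outside type
$A$, no finite range of $m$ suffices under the hypotheses of (a).  Indeed, add
$\epsilon V(\lambda)$ to one $Q_1(\l)$, where $\lambda\prec\w_\l$.  By
(\ref{size}) and Lemma~\ref{lem_phi} below, any given finite set of terms of the
resulting solution is positive on $C$ when $\epsilon$ is small.  We do not
determine the set of all solutions in (b).

The solutions in real numbers are classified in Section~\ref{sec_real}.  Part
(a) is proved in Sections~\ref{sec_AE} and~\ref{sec_F}, and parts (b) and (c) in
Section~\ref{sec_G}.

\subsection{Positive real solutions}\label{sec_real}

The first lemma is known; see \cite{Kl97} for the simply-laced case and
\cite{Lee} for sharper statements.  We include a short proof.

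\begin{lem}\label{lem_growth}
The dimension $Q_m(\l)(0)$ is bounded by a polynomial in $m$.  Consequently
$\frac1m\log Q_m(\l)(h)\to\w_\l(h)$ for every $h\in C$.
\end{lem}

\begin{proof}
Restriction preserves dimension, so we may assume the system is untwisted.  For
a term $\nu$ in Theorem~\ref{thm_KR}, put $N_b=\sum_j\min(r_b,j)\nu^{(b)}_j$.
The condition $p^{(a)}_{r_a}\geq0$ gives $\sum_b\al_b(\al_a^\vee)N_b\leq3$ for
every $a$.  So the $N_b$, and with them $\sum_{b,j}\nu_j^{(b)}$, are bounded
independently of $m$.  Since $\lambda$ is dominant, $\sum_{b,j}j\nu^{(b)}_j=O(m)$,
and hence $p_i^{(a)}=O(m)$.  The number of terms, each product of binomial
coefficients, and each $\dim V(\lambda)$ are thus polynomially bounded.  The
second claim follows from (\ref{size}).
\end{proof}

\begin{thm}\label{thm_real}
For every solution $q_m(\l)$ in positive real numbers there is a unique $h\in C$
such that $q_m(\l)=Q_m(\l)(h)$ for all $m$ and $\l$.
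\end{thm}

\begin{proof}
By (\ref{qsys}) the sequence $\log q_m(\l)$ is concave in $m$, so
$g_\l=\lim\frac1m\log q_m(\l)$ exists in $[-\infty,\infty)$.  Also
$q_m(\l)^2>\Pi_m(\l)$.  By (P2), the vector $(\log q_{\kappa_\l m}(\l))_\l$ has
positive image under $A$, so it is itself positive.  Thus $g_\l\geq0$, and we may
define $h$ by $\w_\l(h)=g_\l$.  Take logarithms in $q_m(\l)^2>\Pi_m(\l)$, divide
by $m$ and use (P1).  In the limit we get $\al_\l(h)\geq0$, so $h\in C$.  By
Lemma~\ref{lem_growth}, no other point of $C$ can have the required property.

Let $q'_m(\l)=Q_m(\l)(h)$, with corresponding products $\Pi'_m(\l)$.  Then
$f_m(\l)=\log(q_m(\l)/q'_m(\l))$ is $o(m)$, again by Lemma~\ref{lem_growth}.  Put
$\rho^\vee=\sum_\l\w_\l^\vee$ and
$$
\epsilon=\sup_{m\geq1,\ \l}\ \frac{f_m(\l)}{m\,\w_\l(\rho^\vee)} .
$$
Suppose $\epsilon>0$.  Then the supremum is attained at some $(m,\l)$.  With
$K=e^{2\epsilon m\w_\l(\rho^\vee)}$ we have
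$$
q_m(\l)^2=Kq'_m(\l)^2,\qquad
q_{m+1}(\l)q_{m-1}(\l)\leq Kq'_{m+1}(\l)q'_{m-1}(\l),
$$
while (P1) gives $\Pi_m(\l)\leq Ke^{-\epsilon m}\Pi'_m(\l)$.  This is impossible,
because $q$ and $q'$ both satisfy (\ref{qsys}).  So $q\leq q'$.  The same
argument with $q$ and $q'$ exchanged gives $q=q'$.
\end{proof}

We now turn a solution in $\Rg$ into a dynamical system on $C$.

\begin{lem}\label{lem_phi}
Let $R$ be a solution in $\Rg$ such that each $R_1(\l)$ has highest weight
$\w_\l$.  There is a unipotent automorphism $\phi$ with
$R_m(\l)=\phi(Q_m(\l))$.  If $R$ is admissible, there is also a map
$\Phi:C\to C$ with $\phi(f)(h)=f(\Phi h)$ for all $f\in\Rg$ and $h\in C$.
\end{lem}

\begin{proof}
The monomials in the $Q_1(\l)$ are related to the $V(\lambda)$ by a
unitriangular matrix, and so are the monomials in the $R_1(\l)$.  Hence
$Q_1(\l)\mapsto R_1(\l)$ defines a unipotent automorphism $\phi$.  By (P3),
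$R=\phi(Q)$.

The $R_m(\l)$ are countably many nonzero analytic functions.  If $R$ is
admissible, they are therefore all positive on a dense subset of $C$.  For $h$
in this subset, Theorem~\ref{thm_real} gives $h'\in C$ with $\phi(f)(h)=f(h')$
for the generators $f=Q_1(\l)$, and so for all $f$.  By (\ref{size}), $h'$ stays
bounded while $h$ does.  Passing to a convergent subsequence gives such a point
$h'$ for every $h\in C$, and we call it $\Phi h$.
\end{proof}

Fix an admissible $R$ and a point $h\in C$.  Since $\phi$ is unipotent,
$$
\chi_\l(\Phi^jh)=\phi^j(\chi_\l)(h)=\sum_i\binom ji\,
\big((\phi-1)^i\chi_\l\big)(h)
$$
is a polynomial in $j$.  It is positive for all integers $j\geq0$.  Let $d_\l$
be its degree and put $v(h)=\sum_\l d_\l\al_\l^\vee$, so that
$\w_\l(v(h))=d_\l$.

\begin{lem}\label{lem_v}
Every $\al_\l(v(h))$ is a nonnegative integer.  If $v(h)=0$ for all $h\in C$,
then $R=Q$.
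\end{lem}

\begin{proof}
By (\ref{size}), $\Phi^jh=(\log j)\,v(h)+O(1)$ as $j\to\infty$.  So $v(h)$ lies
in $C$, and it lies in the coroot lattice by definition.  If $v(h)=0$, the
polynomials above are constant, and $\phi(\chi_\l)(h)=\chi_\l(h)$.  If this holds
throughout $C$, then $\phi$ is the identity.
\end{proof}

\subsection{Series $A$, $B$, $C$, $D$ and $E$}\label{sec_AE}

In types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$, some $\w_\l$ is minuscule.
No dominant weight lies below it, so $\phi(\chi_\l)=\chi_\l$.  Then
$\w_\l(v(h))=d_\l=0$, which forces $v(h)=0$ for every $h$.

In type $E_8$ the highest root is a fundamental weight $\w_\l$, and $0$ is the
only dominant weight below it.  So $\phi(\chi_\l)-\chi_\l$ is a constant, and
$\w_\l(v(h))\leq1$.  But every simple root has coefficient at least $2$ in the
highest root.  By Lemma~\ref{lem_v}, again $v(h)=0$.

In all these types, therefore, $R=Q$.

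\subsection{Type $F_4$}\label{sec_F}

Let $\al_1,\al_2$ be the long simple roots.  In the basis of simple roots,
$$
\w_1=(2,3,4,2),\quad\w_2=(3,6,8,4),\quad\w_3=(2,4,6,3),\quad\w_4=(1,2,3,2).
$$
The dominant weights $\preceq\w_2$ form the chain
$0\prec\w_4\prec\w_1\prec\w_3\prec2\w_4\prec\w_1+\w_4\prec\w_2$.  Writing
$\langle\cdots\rangle$ for a fixed linear combination of the listed elements, we
have
\begin{align*}
\phi(\chi_4)&=\chi_4+\langle1\rangle,&
\phi(\chi_3)&=\chi_3+a\chi_1+\langle\chi_4,1\rangle,\\
\phi(\chi_1)&=\chi_1+p\chi_4+\langle1\rangle,&
\phi(\chi_2)&=\chi_2+b\chi_1\chi_4+\langle\chi_4^2,\chi_3,\chi_1,\chi_4,1\rangle.
\end{align*}
These formulas give the increments of the $\chi_\l$ along any orbit of $\Phi$.

Suppose $v(h)\neq0$ for some $h$.  Since $\w_4(v(h))=d_4\leq1$,
Lemma~\ref{lem_v} forces $v(h)=\w_1^\vee$, that is,
$(d_1,d_2,d_3,d_4)=(2,3,2,1)$.  The increment of $\chi_\l$ along this orbit is a
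polynomial of degree $d_\l-1$ with positive leading coefficient.  Taking
$\l=1,3,2$ in turn gives
$$
p>0,\qquad a=0,\qquad b=0 .
$$

Now follow another orbit, $h_j=\Phi^jh_0$, where $h_0=(\log N)\,\w_3^\vee$ and
$N$ is a large integer.  By (\ref{size}), the values of
$\chi_1,\chi_2,\chi_3,\chi_4$ at $h_0$ have the exact orders $N^4,N^8,N^6,N^3$.
Summing increments, we find successively that, uniformly for $0\leq j\leq N^2$,
$$
\chi_4(h_j)\asymp N^3,\qquad\chi_1(h_j)=O(N^5),\qquad
\chi_3(h_j)\asymp N^6,\qquad\chi_2(h_j)=O(N^8).
$$
Since $p>0$, we also have $\chi_1(h_j)\asymp N^5$ at $j=N^2$.  Now
$\al_2=2\w_2-\w_1-2\w_3$, so for this $j$ the estimate (\ref{size}) yields
$$
e^{\al_2(h_j)}\asymp\frac{\chi_2(h_j)^2}{\chi_1(h_j)\,\chi_3(h_j)^2}=O(1/N).
$$
This contradicts $h_j\in C$.  Hence $R=Q$, and Theorem~\ref{thm_main}(a) is
proved.

\subsection{Type $G_2$}\label{sec_G}

Let $\al_1$ be long, so that $\w_1=2\al_1+3\al_2$ and $\w_2=\al_1+2\al_2$.  Put
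$x=V(\w_2)$ and $z=V(\w_1)$, of dimensions $7$ and $14$.  Then
$\Rg={\mathbb R}[x,z]$.

We begin with part (c).  For an admissible $R$ we have
$R_m(\l)(0)=Q_m(\l)(\Phi0)$.  For $m\geq1$ the weights of $Q_m(\l)$ span the
weight space and sum to zero.  By the inequality of arithmetic and geometric
means, $Q_m(\l)(\Phi0)>Q_m(\l)(0)$ unless $\Phi0=0$.  If $\Phi0=0$, the constant
$\phi(x)-x$ vanishes at $0$ and so is zero.  Then $d_2=0$ for every $h$, and
$R=Q$ by Lemma~\ref{lem_v}.

Part (b) follows by applying the automorphisms of the next theorem to the
standard solution of either system.

\begin{thm}\label{thm_G}
For every sufficiently large integer $k$, the unipotent automorphism
$$
\phi(x)=X:=x+6k,\qquad\phi(z)=Z:=z+kx+k^2
$$
takes characters of $G_2$ to characters.
\end{thm}

For example, the untwisted system has $Q_1(1)=z+1$ and $Q_1(2)=x$, and the new
solutions start from $R_1(1)=z+kx+k^2+1$ and $R_1(2)=x+6k$.

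Since $\phi$ preserves ${\mathbb Z}[x,z]$, only positivity is at issue.  For
$f,g\in\Rg[[s,t]]$, write $f\leq g$ if $g-f$ has nonnegative coefficients in the
basis $V(\lambda)s^it^j$.  We let $\phi$ act on coefficients.  We must show that
$\phi(F)\geq0$, where
$$
F=\sum_{i,j\geq0}V(i\w_1+j\w_2)\,s^it^j .
$$

For $Y\geq0$, write $f\leq_Yg$ if $fY\leq gY$.  Such inequalities can be added,
chained, and multiplied by nonnegative series.  They remain true when $Y$ is
multiplied by a nonnegative series.  Constants implied by $O(\cdot)$ are
independent of $k$.

We have $x^2=V(2\w_2)+z+x+1$ and $x^3=V(3\w_2)+2xz+x^2+x+z$, and
$V(3\w_2)\leq z^2$.  Hence $x^3\leq z^2+2xz+2x^2$, and expanding shows that for
$k\geq216$,
\begin{equation}\label{XZ}
1\leq X,\qquad Z\leq X^2,\qquad X^3\leq Z^2 .
\end{equation}

\medskip\noindent
1. {\em The shape of $F$.}\\ \indent
Let $P_1(s)=\prod(1-se^\mu)$, the product being over the $14$ weights of $z$, and
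let $P_2(t)=\prod(1-te^\mu)$, over the $7$ weights of $x$.  Their reciprocals are
the generating series of symmetric powers, so $1/P_1\geq1$ and $1/P_2\geq1$.  By
the Weyl character formula, $P_1P_2F$ is a polynomial in $s$ and $t$.

For a monomial $M=x^az^es^it^j$, write
$(i-e)\w_1+(j-a)\w_2=\gamma_1\al_1+\gamma_2\al_2$, that is,
$$
\gamma_1=2(i-e)+(j-a),\qquad\gamma_2=3(i-e)+2(j-a).
$$
Call $M$ {\em deep} if $\gamma_1\geq1$ and $\gamma_2\geq1$.

\begin{lem}\label{lem_shape}
There are finite linear combinations $E_0$, $E_1$, $E_2$ of deep monomials such
that
$$
P_1=1-zs+x^3s^2+E_1,\qquad P_2=1-xt+zt^2+E_2,\qquad F=\frac{1+E_0}{P_1P_2}.
$$
Every deep monomial is a product of factors from the list $xt$, $zs$, $zt^2$,
$x^3s^2$, $xs$, $s$, $t$, with at least one factor among the last three.
\end{lem}

\begin{proof}
Replace $s$ by $e^{-\w_1}s$ and $t$ by $e^{-\w_2}t$.  The coefficients of all
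our series become polynomials in $y_1=e^{-\al_1}$ and $y_2=e^{-\al_2}$.  The
term of $M$ coming from its highest weight becomes
$y_1^{\gamma_1}y_2^{\gamma_2}s^it^j$.  By triangularity, it is enough to show
that each $E_i$ vanishes at $y_1=0$ and at $y_2=0$.

At $y_2=0$, both $P_1$ and $1-zs+x^3s^2$ become $(1-s)(1-y_1s)$, and both $P_2$
and $1-xt+zt^2$ become $1-t$.  The series $F$ becomes
$\sum(1+y_1+\cdots+y_1^i)s^it^j$, which is the reciprocal of the product of
these two polynomials.  At $y_1=0$ the same holds, with $1-s$ and
$(1-t)(1-y_2t)$.

For the last claim, divide a deep monomial by $xt$ and $zs$ as often as
possible; this does not change $\gamma_1$ or $\gamma_2$.  What is left is one of
the following: $s^it^j\neq1$; or $z^et^j$ with $j>2e$; or $x^as^i$ with
$3i>2a$.  The second is $(zt^2)^et^{j-2e}$.  The third is $(xs)^as^{i-a}$ if
$a\leq i$, and $(x^3s^2)^{a-i}(xs)^{3i-2a}$ otherwise.
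\end{proof}

Note that $E_1$ is divisible by $s^2$ and $E_2$ by $t^2$.

\medskip\noindent
2. {\em The denominators.}\\ \indent
Put $\sigma=Xs$, $\zeta=Zs$ and $\xi=Xt$.

\begin{lem}\label{lem_den}
For large $k$, the series $Y_1=1/\phi(P_1)$ and $Y_2=1/\phi(P_2)$ are
nonnegative.  For fixed $\al\geq1$ and $\beta\geq0$,
$$
\sigma^\al\zeta^\beta\leq_{Y_1}O(1/k),\qquad t^\al\xi^\beta\leq_{Y_2}O(1/k).
$$
\end{lem}

\begin{proof}
Let $\tilde t=t/(1-kt)$.  We treat the two cases together, with this notation:
$$
\begin{array}{c|ccccc}
&P&G&b&w&u\\ \hline
\mbox{case }s&P_1&1/P_1(s)&\frac12(kx+k^2)s&Xs&Zs\\[2pt]
\mbox{case }t&P_2&(1-kt)^{-2}/P_2(\tilde t\,)&2kt&\tilde t&X\tilde t
\end{array}
$$
Below, $g$ and $g_1$ denote polynomials with nonnegative coefficients independent
of $k$.  By Lemma~\ref{lem_shape} and (\ref{XZ}), for a deep monomial $M$ in the
single variable $s$ or $t$, both $M$ and $\phi(M)$ are at most some
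$w^\al u^\beta$ with $\al\geq1$.  In case $t$ the same is true of
$M(\tilde t\,)$.

Put $U=1/(1-bG)$ and $Y=GU=1/(G^{-1}-b)$.  Since $G\geq1$ and $bGU=U-1$, we have
$b\leq bG\leq_U1$.  In case $s$, $kw\leq12b$.  In case $t$, $kt\leq_U\frac12$,
so $\tilde t\leq_U2t$ and $kw\leq_Ub$.  In both cases,
\begin{equation}\label{light}
w\leq wG\leq_U12/k .
\end{equation}

Next we bound $u$.  Write $P=1-y\tau+y'\tau^2+E$, where $\tau$ is $s$ or $t$.
Since $1/P\geq0$,
$$
0\leq\Big(2+\tau\frac{d}{d\tau}\Big)\frac1P
=\frac{2-y\tau+2E-\tau\,dE/d\tau}{P^2}.
$$
In case $s$ this gives $zs\leq_{G^2}2+w\,g(w,u)$, and $u=zs+2b$.  In case $t$,
substitute $\tilde t$ for $t$ and multiply by $(1-kt)^{-4}$.  This gives
$x\tilde t\leq_{G^2}2+w\,g(w,u)$, and $u=x\tilde t+6kw$.  As $GY=G^2U$, in both
cases
$$
u\leq_{GY}8+w\,g(w,u).
$$
We claim that $u\leq_{GY}9$ once $k\geq12$ and $k\geq12\,g(1,9)$.  Suppose that
$uGY\leq9GY$ holds in degrees less than $d$.  Then $g(w,u)GY\leq g(1,9)GY$ in
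those degrees.  As $w$ has no constant term, (\ref{light}) gives
$$
w\,g(w,u)\,GY\leq g(1,9)\,wGY\leq GY
$$
in degrees up to $d$.  The claim follows by induction on $d$.  Hence, for
$\al\geq1$,
\begin{equation}\label{small}
w^\al u^\beta Y\leq w^\al u^\beta GY\leq9^\beta wGY\leq9^\beta(12/k)\,Y .
\end{equation}

Now define $D$ by $\phi(P)=G^{-1}-2b+D$.  We claim that
\begin{equation}\label{err}
\pm D\leq b\,w\,g_1(w,u).
\end{equation}

In case $s$, $D=(X^3-x^3)s^2+\phi(E_1)-E_1$.  The first term lies between $0$
and $18kw^2\leq216\,bw$.  For a monomial $M=x^az^es^i$ of $E_1$,
$$
0\leq\phi(M)-M\leq6ka\,X^{a-1}Z^es^i+2e\,b\,X^aZ^{e-1}s^{i-1}.
$$
Put $M_1=x^az^{e-1}s^{i-1}$ if $e\geq1$, and $M_1=x^{\max(a-2,0)}s^{i-1}$ if
$e=0$.  Since $M$ is deep and $i\geq2$, the monomial $M_1$ is deep.  When
$a\geq1$, (\ref{XZ}) gives $X^{a-1}Z^es^i\leq w\,\phi(M_1)$.  Using $kw\leq12b$
we get $\phi(M)-M\leq O(1)\,b\,\phi(M_1)$, and (\ref{err}) follows.

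In case $t$, we have
$$
G^{-1}=1-(x+2k)t+Zt^2+(1-kt)^2E_2(\tilde t\,),
$$
so $D=\phi(E_2)-(1-kt)^2E_2(\tilde t\,)$.  A monomial of $E_2$ has the form
$M=t^\al(xt)^a(zt^2)^e$ with $\al\geq1$, and its degree $j$ in $t$ is at least
$2$.  From $Xt-xt=3b$ and $0\leq Zt^2-zt^2\leq bu$ we get
$$
0\leq\phi(M)-M\leq(3a+e)\,b\,w^\al u^{a+2e-1},
$$
where the right side is $0$ if $a=e=0$.  Also
$$
0\leq(1-kt)^2M(\tilde t\,)-M=M\,kt\sum_{i=1}^{j-2}(1-kt)^{-i}
\leq j\,b\,M(\tilde t\,).
$$
Together these give (\ref{err}).

By (\ref{small}) and (\ref{err}), $(b-D)Y\geq0$ for large $k$.  This series has
no constant term, so
$$
\frac1{\phi(P)}=\frac1{Y^{-1}-(b-D)}=Y\sum_{i\geq0}\big((b-D)Y\big)^i
$$
is $Y$ times a nonnegative series.  It is therefore nonnegative, and
(\ref{small}) holds with $1/\phi(P)$ in place of $Y$.  In case $t$ it remains
only to note that $t\leq w$ and $\xi\leq u$.
\end{proof}

\noindent
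3. {\em The numerator.}\\ \indent
Put $H=Y_1Y_2$, and call a nonnegative series $f$ {\em small} if
$f\leq_HO(1/k)$.  By Lemmas~\ref{lem_shape} and~\ref{lem_den}, $\phi(M)$ is
small for every monomial $M$ of $E_1$ or $E_2$.  Since $\phi(P_i)Y_i=1\geq0$, it
follows that for large $k$,
$$
\xi\leq_H2+Zt^2,\qquad\zeta\leq_H2+X^3s^2 .
$$
Let $L=\xi^\al\zeta^\beta$ denote any monomial in $\xi$ and $\zeta$.  Using the
identities $\sigma\cdot Zt^2=t\xi\zeta$ and $t\cdot X^3s^2=\sigma^2\xi$, we
obtain
\begin{align*}
\sigma^2\xi L&\leq_H2\sigma^2L+\sigma t\,\xi\zeta L,\\
t\zeta L&\leq_H2tL+\sigma^2\xi L,\\
\sigma\xi L&\leq_H2\sigma L+t\,\xi\zeta L .
\end{align*}
By Lemma~\ref{lem_den}, $\sigma tL=(\sigma\zeta^\beta)(t\xi^\al)$ is small for
every $L$.  The first line shows, by induction on $\al$, that $\sigma^2L$ is
small for every $L$.  The second then shows, by induction on $\beta$, that $tL$
is small.  The third shows, by induction on $\al$, that $\sigma L$ is small.  In
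each induction the starting case is supplied by Lemma~\ref{lem_den}.

If $M$ is any deep monomial, then by Lemma~\ref{lem_shape} and (\ref{XZ}),
$\phi(M)$ is at most a monomial in $\sigma,t,\xi,\zeta$ that is divisible by
$\sigma$ or by $t$.  So $\phi(M)$ is small.  As $E_0$ involves only finitely many
monomials,
$$
\phi(F)=\big(1+\phi(E_0)\big)H\geq\big(1-O(1/k)\big)H\geq0
$$
for large $k$.  This proves Theorem~\ref{thm_G} and completes the proof of
Theorem~\ref{thm_main}.

\appendix

\section*{Appendix: Type $A_{2n}^{(2)}$}

The system of type $A_{2n}^{(2)}$ is (\ref{qsys}) with
$\Pi_m(\l)=R_m(\l-1)R_m(\l+1)$ for $1\leq\l\leq n$, where $R_m(0)$ means $1$ and
$R_m(n+1)$ means $R_m(n)$.  Its standard solution $Q_m(\l)$ is the restriction to
$SO(2n+1)$ of the character of $SL(2n+1)$ given by the rectangle with $\l$ rows
and $m$ columns.  In the usual coordinates $Q_m(\l)$ has highest weight
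$m(\epsilon_1+\cdots+\epsilon_\l)$.

\begin{prop}\label{prop_BC}
For every $n\geq1$, this system has infinitely many solutions in characters of
$SO(2n+1)$ with these highest weights.
\end{prop}

\begin{proof}
The characters of $SO(2n+1)$ are symmetric polynomials in
$u_i=e^{\epsilon_i}+e^{-\epsilon_i}$.  Define polynomials $D_l(u)$ by
$D_{-1}=-1$, $D_0=1$ and $uD_l=D_{l+1}+D_{l-1}$.  For a partition $\lambda$,
Weyl's formula reads
$$
V(\lambda)=\det\big(D_{\lambda_j+n-j}(u_i)\big)\Big/\prod_{i<j}(u_i-u_j).
$$
Let $\phi$ be the substitution $u_i\mapsto u_i+4$.  It fixes the denominator.

Call a matrix {\em totally nonnegative} if all its minors are nonnegative.  Let
$J_a$ be the infinite tridiagonal matrix with diagonal $(a,2,2,\ldots)$ and with
$1$ on the two adjacent diagonals.  The matrix $J_1$ is a product of two
nonnegative bidiagonal matrices, so it is totally nonnegative.  Increasing the
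top left entry preserves this property, so $J_3$ is totally nonnegative too.

Let $B^{(a)}$ be the lower unitriangular matrix whose row $l\geq0$ is
$(1,0,0,\ldots)J_a^l$.  Its first $N+1$ rows come from its first $N$ rows by
multiplying by $J_a$ and putting $(1,0,0,\ldots)$ on top.  By induction,
$B^{(1)}$ and $B^{(3)}$ are totally nonnegative; this is a standard argument, as
in \cite{CLW}.  The recurrence for $D_l$ gives
$$
(u+2)^l=\sum_jB^{(1)}_{lj}D_j(u),\qquad
(u-2)^l=\sum_j(-1)^{l+j}B^{(3)}_{lj}D_j(u).
$$
By Jacobi's formula for the minors of an inverse, the inverse $T$ of the matrix
$((-1)^{l+j}B^{(3)}_{lj})$ is totally nonnegative.  Thus
$$
D_l(u+4)=\sum_jT_{lj}(u+2)^j=\sum_j(TB^{(1)})_{lj}D_j(u),
$$
where $TB^{(1)}$ is integral, lower unitriangular and totally nonnegative.

By the Cauchy-Binet formula, $\phi(V(\lambda))$ is $V(\lambda)$ plus a
nonnegative integer combination of the $V(\mu)$ with $\mu\subsetneq\lambda$.
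These satisfy $\mu\prec\lambda$, since each $\epsilon_i$ is a positive root.  So
$\phi^j(Q)$ is a solution of the required kind for each $j\geq0$.  The solutions
are distinct, because $\phi^j(Q_1(1))=Q_1(1)+4nj$.
\end{proof}

\end{document}
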